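\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Triangulations and faces\\ of normal lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct normal lattice polytopes of dimension three and arbitrarily
large normalized volume $V$ in which every lattice triangulation has a
tetrahedron whose lattice points generate a sublattice of index greater
than $V/40$. The dimension and the linear order of growth are best
possible. It follows that graded normal configurations which are not
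$\Delta$-normal for any triangulation $\Delta$ exist in rank $r$ if and
only if $r\geq 4$. We also show that any family of normal faces of a
lattice polytope occurs in the boundary of a normal polytope of one
dimension more.
\end{abstract}
\maketitle

\section*{Introduction}

A lattice polytope $P\subset\RR^d$ is called \emph{normal} if, for all
$m\geq1$, every lattice point of $mP$ is a sum of $m$ lattice points of
$P$. The usual way to prove normality is to triangulate $P$ into
unimodular simplices, or at least into normal ones. Every polygon has
such a triangulation. In higher dimensions one would like to know how
much of this remains true; see \cite{HPPS} for a survey.

Unimodular triangulations are too much to expect. Bouvier and
Gonzalez-Sprinberg \cite{BGS} found a four-dimensional cone which has no
unimodular triangulation supported on its Hilbert basis. Further examples
are due to Firla and Ziegler \cite{FZ}, and three-dimensional polytopes
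were studied by Kantor and Sarkaria \cite{KS}. Ho\c sten and Thomas
\cite{HT} introduced a weaker condition. A vector configuration is
\emph{$\Delta$-normal}, for a triangulation $\Delta$, if the vectors lying
in any cone of $\Delta$ generate all lattice points of that cone. A normal
simplex satisfies this condition trivially, whether or not it has a
unimodular triangulation.

The condition is important for Gr\"obner bases. O'Shea and Thomas
\cite{OT} proved that $\Delta$-normality for a regular $\Delta$ gives a
Cohen--Macaulay initial ideal of the toric ideal. In the graded case this
initial ideal is generated in degree at most the Krull dimension. This
answered two questions of Sturmfels for such configurations. They also
constructed normal configurations to which their theorem does not apply.
As far as I recall, their graded examples begin in rank $11$, and I know
of no earlier determination of the least possible rank.

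We show that this rank is $4$, and that the failure there is as large as
it can be. The \emph{index} $\ind(\sigma)$ of a $d$-dimensional lattice
simplex $\sigma\subset\RR^d$ is the index in $\ZZ^d$ of the group generated
by the differences of all lattice points of $\sigma$. It divides the
normalized volume $\Vol(\sigma)$, and it equals $1$ if $\sigma$ is normal.
Our main result gives normal three-dimensional polytopes $P_n$, with
$\Vol(P_n)=20n+4$, in which every lattice triangulation contains a
tetrahedron of index at least $n/2+1$. No regularity is assumed.

The polytopes $P_n$ consist of parallel segments placed over the lattice
points of a rectangle. Placing four such segments over a square is an idea
of Bruns and Gubeladze, who used it to obtain very ample polytopes that are
not normal; see \cite{BG} and \cite{BDGM}. We take the largest shear for
which the polytope is still normal, and use two overlapping squares which
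force incompatible tetrahedra.

In Section 1 we define $P_n$ and prove that it is normal. Section 2
contains the bound for the index, and Section 3 its consequences for
$\Delta$-normality and initial ideals. In Section 4 we turn from cells to
faces, and show that one extra dimension suffices to place any family of
normal faces of a lattice polytope in a normal polytope.

These results mark the limits of the triangulation method. They fall short
of deciding whether the toric ideal of every normal three-dimensional
polytope has a Cohen--Macaulay initial ideal. The polytopes $P_n$ are not
smooth, so they do not decide the triangulation problems for smooth
polytopes discussed in \cite{HH} either.

\section{A family of normal polytopes}

Fix an integer $n\geq1$ and set $k=2n+1$. In $\RR^3$, with coordinates
$x,y,z$, consider the points
\[
a_i^r=(i,\,r,\,0),\qquad b_j^s=(j,\,kj+s,\,1),
\]
where $i,j\in\{0,1,2\}$ and $r,s\in\{0,\ldots,n\}$. Let $P_n$ be their
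convex hull. Its faces in the planes $z=0$ and $z=1$ are $F_0\times\{0\}$
and $F_1\times\{1\}$, where
\begin{align*}
F_0&=\{(x,y)\mid 0\leq x\leq2,\ 0\leq y\leq n\},\\
F_1&=\{(x,y)\mid 0\leq x\leq2,\ 0\leq y-kx\leq n\}.
\end{align*}
Since $0\leq z\leq1$ on $P_n$, the $6(n+1)$ points above are all its
lattice points.

\begin{Proposition}\label{normal}
The polytope $P_n$ is normal, and $\Vol(P_n)=20n+4$.
\end{Proposition}

\begin{proof}
Let $m\geq2$, let $(x,y,q)$ be a lattice point of $mP_n$, and set $p=m-q$.
Then $p,q\geq0$ and $(x,y)\in pF_0+qF_1$. Put
\[
\alpha=\max\{0,x-2p\},\qquad \beta=\min\{2q,x\}.
\]
Write $(x,y)$ as the sum of a point of $pF_0$ and a point of $qF_1$, and
let $\xi\in\RR$ be the first coordinate of the latter. Then
\[
\alpha\leq\xi\leq\beta\quad\text{and}\quad 0\leq y-k\xi\leq mn.
\]
Set $J=\min\{\lfloor y/k\rfloor,\beta\}$. From $y\geq k\xi\geq k\alpha$ we
get $\alpha\leq J\leq\beta$, and clearly $y-kJ\geq0$. If $J=\beta$, then
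$y-kJ\leq y-k\xi\leq mn$. Otherwise $y-kJ\leq k-1=2n\leq mn$. Thus
\[
0\leq x-J\leq2p,\qquad 0\leq J\leq2q,\qquad 0\leq y-kJ\leq mn.
\]
We may therefore write $x-J=\sum_{\mu=1}^p i_\mu$ and
$J=\sum_{\nu=1}^q j_\nu$ with summands in $\{0,1,2\}$, and
$y-kJ=\sum_{\mu=1}^p r_\mu+\sum_{\nu=1}^q s_\nu$ with summands in
$\{0,\ldots,n\}$. Then
\[
(x,y,q)=\sum_{\mu=1}^p a_{i_\mu}^{r_\mu}+\sum_{\nu=1}^q b_{j_\nu}^{s_\nu},
\]
which proves normality.

The polytope $P_n$ is the Minkowski sum of the tetrahedron
$\conv(a_0^0,a_2^0,b_0^0,b_2^0)$ and the segment from $0$ to $(0,n,0)$. The
tetrahedron has normalized volume $4k$. Its projection along the segment
is the rectangle $[0,2]\times[0,1]$, so the segment adds Euclidean volume
$2n$. Hence $\Vol(P_n)=4k+6\cdot2n=20n+4$.
\end{proof}

\section{Tetrahedra of large index}

By a \emph{lattice triangulation} we mean a face-to-face subdivision into
simplices whose vertices are lattice points. It need not use all lattice
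points.

We test a triangulation of $P_n$ at two points. For $j=0,1$ let
\[
c_j=\tfrac14\bigl(a_j^0+a_{j+1}^n+b_j^n+b_{j+1}^0\bigr)\in P_n.
\]
Then $2c_j=(w_j,1)$ with $w_j=\bigl(2j+1,\ k(j+1)-\tfrac12\bigr)$. At $w_j$
we have
\begin{equation}\label{values}
y=k(j+1)-\tfrac12,\qquad y-kx=-kj-\tfrac12 .
\end{equation}
Since $2n=k-1$, neither of these numbers belongs to $k\ZZ+[0,2n]$.

\begin{Lemma}\label{forced}
Let $j\in\{0,1\}$, and let $\sigma\subset P_n$ be a lattice tetrahedron
with $c_j\in\sigma$ and $\ind(\sigma)<n/2+1$. Then
\[
\sigma=\conv\bigl(a_j^{r},\,a_{j+1}^{r'},\,b_j^{s},\,b_{j+1}^{s'}\bigr)
\quad\text{with}\quad r,s'<n/2<r',s.
\]
\end{Lemma}

\begin{proof}
Let $\sigma_0\subset F_0$ and $\sigma_1\subset F_1$ be the faces of $\sigma$
at heights $0$ and $1$. The condition $c_j\in\sigma$ means that
$w_j\in\sigma_0+\sigma_1$.

If $x$ has the constant value $l\in\ZZ$ on $\sigma_1$, then
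$y\in kl+[0,2n]$ on $\sigma_0+\sigma_1$. If $x$ has the constant value
$i\in\ZZ$ on $\sigma_0$, then $y-kx\in-ki+[0,2n]$ on $\sigma_0+\sigma_1$.
Both cases contradict (\ref{values}). In particular neither face is a
point. As $\sigma$ has four vertices, $\sigma_0$ and $\sigma_1$ are
segments on which $x$ is not constant.

Write their primitive direction vectors as $(p,q)$ and $(p',kp'+q')$ with
$p,p'\geq1$. The definitions of $F_0$ and $F_1$ give $|q|\leq np$ and
$|q'|\leq np'$. All lattice points of $\sigma$ lie on these two segments,
whose heights differ by $1$. Hence $\ind(\sigma)$ is the absolute value of
the determinant of the two direction vectors. This determinant equals
\begin{equation}\label{det}
kpp'+pq'-p'q=pp'+p'(np-q)+p(np'+q'),
\end{equation}
and all three terms on the right are non-negative.

If $x$ ranges over all of $[0,2]$ on $\sigma_0$, then $|q|\leq np/2$, and
(\ref{det}) gives $\ind(\sigma)\geq1+n/2$. The same applies to $\sigma_1$.
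Thus $x$ ranges over an interval of length $1$ on each segment. So
$p=p'=1$ and
\[
\sigma=\conv\bigl(a_i^{r},\,a_{i+1}^{r'},\,b_l^{s},\,b_{l+1}^{s'}\bigr)
\]
for some $i,l\in\{0,1\}$. On $\sigma_0+\sigma_1$ we now have
\[
kl\leq y\leq k(l+2)-1,\qquad -k(i+1)\leq y-kx\leq-k(i-1)-1.
\]
Comparison with (\ref{values}) yields $l=j$ and $i=j$.

Finally, $q=r'-r$ and $q'=s'-s$, so that (\ref{det}) becomes
\[
\ind(\sigma)=1+r+(n-r')+(n-s)+s'.
\]
The last four summands are non-negative and their sum is less than $n/2$.
This gives the required inequalities.
\end{proof}

\begin{Theorem}\label{main}
Every lattice triangulation of the normal polytope $P_n$ contains a
tetrahedron $\sigma$ with
\[
\ind(\sigma)\ \geq\ \frac n2+1\ >\ \frac{\Vol(P_n)}{40}.
\]
\end{Theorem}

\begin{proof}
Suppose that all tetrahedra of some triangulation have index less than
$n/2+1$. Apply Lemma \ref{forced} to a tetrahedron containing $c_0$ and to
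one containing $c_1$. The first has an edge $[a_1^{r'},b_1^{s'}]$ with
$r'>n/2>s'$. The second has an edge $[a_1^{r},b_1^{s}]$ with $r<n/2<s$.

Both edges lie in the plane $x=1$ and run from height $0$ to height $1$.
The first has the larger $y$-coordinate at height $0$ and the smaller one
at height $1$. So they cross at a point interior to both, which is
impossible for two distinct edges of a triangulation.

The second inequality follows from Proposition \ref{normal}.
\end{proof}

Since $\ind(\sigma)\leq\Vol(\sigma)\leq\Vol(P)$ for every full-dimensional
lattice simplex $\sigma$ in a lattice polytope $P$, the bound is optimal up
to the constant $40$.

\begin{Corollary}\label{alldim}
For all $d\geq3$ and $n\geq1$ there is a normal $d$-dimensional lattice
polytope of normalized volume $20n+4$ in which every lattice triangulation
has a $d$-simplex of index at least $n/2+1$.
\end{Corollary}

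\begin{proof}
Take $d-3$ successive pyramids of lattice height one over $P_n$. This
operation preserves normality, normalized volume and index. The apex of
such a pyramid is its only lattice point outside the base. So each lattice
triangulation of the pyramid is the cone over one of the base.
\end{proof}

\section{$\Delta$-normality and initial ideals}

Let $A\subset\ZZ^r$ be a finite set which generates the group $\ZZ^r$. It
is \emph{normal} if it generates the semigroup $\RR_+A\cap\ZZ^r$, and
\emph{graded} if it lies in an affine hyperplane not containing $0$. Up to
a change of basis, the graded normal configurations of rank $r$ are the
sets
\[
A_P=(P\cap\ZZ^{r-1})\times\{1\},
\]
where $P$ is a normal polytope of dimension $r-1$. Triangulations of $A_P$
are the lattice triangulations of $P$. The set $A_P$ is $\Delta$-normal if
and only if all maximal simplices of $\Delta$ are normal.

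\begin{Theorem}\label{delta}
There is a graded normal configuration of rank $r$ which is not
$\Delta$-normal for any triangulation $\Delta$ if and only if $r\geq4$. The
same holds if only regular triangulations are considered.
\end{Theorem}

\begin{proof}
A full-dimensional normal simplex $\sigma$ has index $1$. Indeed, for large
$m$ the differences of the lattice points of $m\sigma$ generate the whole
lattice, and by normality they are sums of differences of lattice points of
$\sigma$. So Corollary \ref{alldim} provides examples for all $r\geq4$.

Lattice polytopes of dimension at most $2$ are normal, since they have
unimodular triangulations. Hence for $r\leq3$ every graded normal
configuration is $\Delta$-normal for every $\Delta$.
\end{proof}

\begin{Example}
For $n=1$ we obtain the twelve columns of
\[
\left(\begin{array}{cccccccccccc}
0&0&1&1&2&2&0&0&1&1&2&2\\
0&1&0&1&0&1&0&1&3&4&6&7\\
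0&0&0&0&0&0&1&1&1&1&1&1\\
1&1&1&1&1&1&1&1&1&1&1&1
\end{array}\right).
\]
This configuration is graded and normal, and it is not $\Delta$-normal for
any $\Delta$.
\end{Example}

Let $I_P$ be the toric ideal of $A_P$ in a polynomial ring $S$ over a
field. The degree of $S/I_P$ is $\Vol(P)$. We use the following result
\cite[Theorems 8.3 and 8.8]{St}. For each term order, the radical of the
initial ideal of $I_P$ is the Stanley--Reisner ideal of a regular lattice
triangulation of $P$. The multiplicity of the initial ideal at the minimal
prime of a maximal simplex $\sigma$ is $\Vol(\sigma)$. Since
$\Vol(\sigma)\geq\ind(\sigma)$, Corollary \ref{alldim} gives

\begin{Corollary}
For every $r\geq4$ there are standard graded normal toric rings $S/I$ of
Krull dimension $r$ and arbitrarily large degree $V$ such that every
monomial initial ideal of $I$ has a minimal prime of multiplicity greater
than $V/40$.
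\end{Corollary}

\section{Normal polytopes with prescribed faces}

Unlike the cells of a triangulation, the faces of a normal polytope are
always normal. In this section we prove a converse. We need two standard
facts. The lattice points of a pointed rational cone form a semigroup which
is generated by its finitely many irreducible elements, its Hilbert basis
(Gordan's lemma; see \cite{BG}). If $R$ is a lattice polytope and
$c\geq\dim R-1$ is a positive integer, then $cR$ is normal
\cite[Theorem 1.3.3]{BGT}.

Let $P\subset\RR^d$ be any $d$-dimensional lattice polytope, and let
$G_1,\ldots,G_e$ be non-empty normal faces of $P$, with $e\geq1$. Let
$C\subset\RR^{d+1}$ be the cone over $P\times\{1\}$, and let $t$ be the
last coordinate. For each $i$ choose an integral linear form $\varphi_i$
which is non-negative on $C$ and vanishes there exactly on the cone over
$G_i\times\{1\}$. Let $B$ be an integer which bounds $t$ and all
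$\varphi_i$ on the Hilbert basis $H$ of $C$. Set $M=eB(B+1)$ and
\[
\psi(u)=\max\{0,\ t(u)-M\varphi_1(u),\ \ldots,\ t(u)-M\varphi_e(u)\}.
\]
The function $\psi$ is convex, positively homogeneous and integral on
$\ZZ^{d+1}$. On $C$ it satisfies $0\leq\psi\leq t$, and $\psi=t$ wherever
some $\varphi_i$ vanishes.

\begin{Lemma}\label{peel}
Let $u\in C\cap\ZZ^{d+1}$ with $\psi(u)>0$. Then there is a lattice point
$h\in C$ with $t(h)=1$, $u-h\in C$ and $\psi(u-h)=\psi(u)-1$.
\end{Lemma}

\begin{proof}
If $\varphi_i(u)=0$ for some $i$, then $u$ is a sum of lattice points of
$G_i\times\{1\}$, and any summand will do. So we may assume that
$\varphi_i(u)\geq1$ for all $i$. Then $\psi(u)>0$ implies $t(u)>M$.

Let $I$ be the set of all $i$ with $t(u)-M\varphi_i(u)>-MB$. It contains
an index at which the maximum defining $\psi(u)$ is attained. For $i\in I$
we have
\[
\varphi_i(u)<\frac{t(u)}M+B<\frac{(B+1)\,t(u)}M .
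\]
Write $u$ as a sum of elements of $H$. There are at least $t(u)/B$
summands. The number of summands on which some $\varphi_i$ with $i\in I$
is non-zero is at most
\[
\sum_{i\in I}\varphi_i(u)<\frac{e(B+1)\,t(u)}M=\frac{t(u)}B .
\]
Hence some summand $h$ satisfies $\varphi_i(h)=0$ for all $i\in I$. It is
irreducible and lies in the cone over a normal face, so $t(h)=1$. Clearly
$u-h\in C$.

Subtracting $h$ lowers $t-M\varphi_i$ by $1$ for $i\in I$. For $i\notin I$
the new value is at most $-MB-1+MB<0$. Therefore $\psi(u-h)=\psi(u)-1$.
\end{proof}

\begin{Theorem}\label{faces}
There is a normal lattice polytope $Q\subset\RR^{d+1}$ of dimension $d+1$
such that $G_1\times\{1\},\ldots,G_e\times\{1\}$ are faces of $Q$.
\end{Theorem}

\begin{proof}
The set $\{u\in C\mid \psi(u)=0,\ t(u)\leq1\}$ is a rational polytope. So
there is a positive integer $T$ for which
\[
R=\{u\in C\mid\psi(u)=0,\ t(u)\leq T\}
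\]
is a normal lattice polytope. We set
\[
Q=\{u\in C\mid t(u)+(T-1)\psi(u)\leq T\}.
\]
This is a rational polytope. It contains $R$, and since $\psi\leq t$ it
contains all $u\in C$ with $t(u)\leq1$. In particular $\dim Q=d+1$.

Let $u$ be a lattice point of $mQ$, and put $c=\psi(u)$. Then
$Tc\leq t(u)+(T-1)c\leq Tm$, so $c\leq m$. Applying Lemma \ref{peel}
exactly $c$ times, we get $u=h_1+\cdots+h_c+v$. Here the $h_i$ are lattice
points of $Q$, and $v$ is a lattice point of $C$ with
\[
\psi(v)=0,\qquad t(v)=t(u)-c\leq T(m-c).
\]
Thus $v\in(m-c)R$, and $v$ is a sum of $m-c$ lattice points of $R$. Hence
$u$ is a sum of $m$ lattice points of $Q$.

If $w$ is a vertex of $Q$ and $mw$ is integral, then all summands in such a
decomposition of $mw$ are equal to $w$. So $Q$ is a lattice polytope, and
it is normal.

On the face $Q\cap\{\varphi_i=0\}$ we have $\psi=t$, and the inequality
defining $Q$ becomes $t\leq1$. This face is therefore the pyramid with apex
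$0$ and base $G_i\times\{1\}$. Its base is a face of $Q$.
\end{proof}

The extra dimension is needed if the lattice is kept fixed. To see this,
let $P$ be a three-dimensional lattice polytope which is not normal. All
its facets are normal, and the only polytope in $\RR^3$ which has all of
them as faces is $P$ itself.

\end{document}
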